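\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf Bergman-Einstein metrics and moments of the representative map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of Cheng's conjecture, a theorem of Fu-Wong and Nemirovski-Shafikov in dimension two and of Huang-Xiao in general: among smoothly bounded strongly pseudoconvex domains, only the ball has an Einstein Bergman metric. We compare the moments of Bergman's representative map with those of a Euclidean ball, and then integrate by parts once. The proof covers all dimensions $n\ge2$. It uses neither CR invariant theory nor the uniformization of domains with spherical boundary.
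\end{abstract}

\section{Introduction}

A smoothly bounded strongly pseudoconvex domain carries two canonical complete K\"ahler metrics, the Bergman metric and the Einstein metric of Cheng-Yau \cite{CY}. In 1979 Cheng \cite{Ch} predicted that they agree only for the ball. This was confirmed in $\C^2$ by Fu-Wong \cite{FW} and Nemirovski-Shafikov \cite{NS}, and in higher dimensions by Huang-Xiao \cite{HX}. The recent extensions to weakly pseudoconvex domains by Hsiao-Huang-Li \cite{HHL} and Hsiao-Huang-Li-Shao \cite{HHLS} proceed by reduction to this result. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{main}
Let $\Omega\subset\C^n$, $n\ge2$, be a bounded strongly pseudoconvex domain with smooth boundary. Then $\Omega$ is biholomorphic to the ball if and only if its Bergman metric is K\"ahler-Einstein.
\end{theorem}

The proof in \cite{FW,NS,HX} first shows that $\p\Omega$ is spherical. This rests on Chern-Moser theory, on Fefferman's invariant theory, and on the computation of a higher coefficient in the expansion of the Bergman kernel: that of Christoffers for $n\ge3$, and that of Graham and Burns for the logarithmic term when $n=2$. The local maps to the sphere are then continued through $\Omega$ to produce a hyperbolic metric. The Cheng-Yau uniqueness theorem and Lu's theorem \cite{Lu} finish the argument.

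We use none of these results. From the expansion of the kernel we need only its form and its leading coefficient. Our other tools are H\"ormander's $L^2$ estimate and textbook K\"ahler geometry.

The starting point is the following observation. For $p\in\Omega$, consider Bergman's representative map $T$ at $p$ and the probability measure $d\mu=|K(\cdot,p)|^2dV/K(p,p)$. If the metric is Einstein, then $\mu$ is the pull-back by $T$ of Lebesgue measure, normalized so that the ball of radius $\sqrt{n+1}$ has mass one. Moreover, $|T|^2$ has mean $n$, which is also the mean of $|y|^2$ over that ball. Balls minimize the second moment among sets of given volume. So if $T$ were injective, its image would be the ball up to a null set.

We do not know in advance that $T$ is injective, or even free of poles. For $p$ near $\p\Omega$, however, it is injective on a set of almost full measure, and this is enough to estimate the Bochner tensor $B$. Recall that a K\"ahler-Einstein metric has constant holomorphic sectional curvature exactly when $B=0$. Write $d$ for the Euclidean distance to $\p\Omega$, and measure tensors in the Bergman metric.

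\begin{theorem}\label{decay}
Let $\Omega$ be as in Theorem \ref{main}, with Einstein Bergman metric. Then $|B|^2=O(d^{\,n+5/2})$.
\end{theorem}

Stokes' theorem shows that such fast decay forces $B$ to vanish.

\begin{theorem}\label{gap}
Let $\Omega$ be as in Theorem \ref{main}, with Einstein Bergman metric. If $|B|^2=o(d^{\,n+2})$ at the boundary, then $B\equiv0$.
\end{theorem}

Several ingredients have a history. Formulas for the Bergman metric and its curvature as moments of $\mu$ can be found in Cho-Yum \cite{CYu}, and Ebenfelt-Treuer-Xiao \cite{ETX} use a moment argument in a different rigidity problem for this metric. Derivatives of the kernel serve as coordinates near the boundary in the work of Webster and of Bell-Ligocka \cite{BL}. Our comparison with the ball is an instance of the bathtub principle \cite{LL}. The proof of Theorem \ref{gap} combines the Chern form identity of Chen-Ogiue \cite{CO} with a transgression as in Burns-Epstein \cite{BE} and with Gromov's use of a bounded primitive of the K\"ahler form \cite{Gr}.

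In \S2 we deduce Theorem \ref{main} from Theorems \ref{decay} and \ref{gap}. These are proved in \S3 and \S4.

\section{Proof of Theorem \ref{main}}

Let $K(z,w)$ be the Bergman kernel of $\Omega$ and $dV$ Lebesgue measure. Put $\varphi(z)=\log K(z,z)$, $g_{i\bar j}=\varphi_{i\bar j}$ and $\omega=\sqrt{-1}\,\p\db\varphi$. Throughout,
$$a=n+1,\qquad \mathbb B=\{y\in\C^n:|y|^2<a\},\qquad c=\operatorname{vol}(\mathbb B)=\frac{a^n\pi^n}{n!}.$$
We also use the determinant
$$J(u)=(-1)^n\det\begin{pmatrix}u&u_{\bar j}\\ u_i&u_{i\bar j}\end{pmatrix},$$
which equals $u^a\det\big((-\log u)_{i\bar j}\big)$ where $u>0$.

We quote two analytic results. The first is the expansion of Fefferman \cite{Fe}, in the form given by Boutet de Monvel-Sj\"ostrand \cite[\S1]{BS}. Its leading coefficient goes back to \cite{Ho}.

\begin{proposition}\label{expansion}
There are a smooth defining function $\rho$, positive in $\Omega$, and functions $\psi,A_0,A_1\in C^\infty(\overline\Omega\times\overline\Omega)$ such that
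$$K=A_0\psi^{-a}+A_1\log\psi\quad\text{on }\Omega\times\Omega.$$
Here $\psi(z,z)=\rho(z)$, $\psi(w,z)=\overline{\psi(z,w)}$,
$$\re\psi(z,w)\ge C^{-1}\big(\rho(z)+\rho(w)+|z-w|^2\big),$$
and $A_0(q,q)=\frac{n!}{\pi^n}J(\rho)(q)>0$ for $q\in\p\Omega$.
\end{proposition}

\begin{proposition}[\cite{Ho}]\label{hormander}
Let $u$ be plurisubharmonic on a bounded pseudoconvex domain, and let $f$ be a $\db$-closed $(0,1)$-form with $\int|f|^2e^{-u}dV<\infty$. Then $\db v=f$ has a solution with $\int|v|^2e^{-u}dV\le C\int|f|^2e^{-u}dV$. Here $|f|$ is the Euclidean norm and $C$ depends only on the domain.
\end{proposition}

The function $h=\psi^aK=A_0+A_1\psi^a\log\psi$ is $C^2$ up to the boundary, because $a\ge3$. Its third derivatives are $O(1+|\log\psi|)$, and it is positive on the boundary diagonal. On the set where $\rho(w)+|z-w|$ is small we may therefore take the principal root and define
$$r=\psi h^{-1/a},\qquad\text{so that}\qquad K=r^{-a}.$$
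Then $r$ is holomorphic in $(z,\bar w)$, $r(w,z)=\overline{r(z,w)}$, and $|r|$ is comparable to $|\psi|$. Since $\psi\log\psi$ is bounded, \emph{the derivatives of $r$ of order at most three are bounded}. The restriction $r(z,z)=K(z,z)^{-1/a}$ is a $C^2$ defining function of $\Omega$.

From now on we assume that $g$ is Einstein.

\begin{lemma}[cf. \cite{FW}]\label{MA}
We have $\det(g_{i\bar j})=cK(z,z)$.
\end{lemma}

\begin{proof}
On the diagonal, $\det(g_{i\bar j})/K=a^nJ(r)$. On $\p\Omega$ we have $J(r)=J(\rho)/h=\pi^n/n!$. Thus $\det(g_{i\bar j})/K\to c$ at the boundary. If $\operatorname{Ric}=-\beta g$, then $\log\det(g_{i\bar j})-\beta\varphi$ is pluriharmonic and equals $(1-\beta)\varphi+\log c+o(1)$ at the boundary. Since $\varphi\to+\infty$ there, the maximum principle shows first that $\beta=1$, and then that this function is the constant $\log c$.
\end{proof}

In particular $\operatorname{Ric}=-g$. With $\Gamma^k_{ij}=\sum_l g^{k\bar l}\varphi_{ij\bar l}$, the Bochner tensor is then, up to a sign convention,
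\begin{equation}\label{bochner}
B^k_{ij\bar l}=\p_{\bar l}\Gamma^k_{ij}-\frac1a\big(\delta^k_i g_{j\bar l}+\delta^k_j g_{i\bar l}\big).
\end{equation}
In a unitary frame we write its components as $B_{ij\bar k\bar l}$. They are symmetric in $i,j$ and in $k,l$, and $\overline{B_{ij\bar k\bar l}}=B_{kl\bar i\bar j}$. Lemma \ref{MA} gives $\sum_i\Gamma^i_{ij}=\varphi_j$, so $B$ is trace-free: $\sum_iB_{ij\bar i\bar l}=0$.

Fix $p\in\Omega$ and a $g$-orthonormal basis $X_1,\dots,X_n$ of $(1,0)$-vectors at $p$. Write $K_p=K(\cdot,p)$ and $Z=\{K_p=0\}$. For $z\notin Z$ and $w$ near $p$, put
$$L(z,w)=\frac{K(z,w)K(p,p)}{K(z,p)K(p,w)},\qquad d\mu=\frac{|K_p|^2}{K(p,p)}\,dV.$$
Then $L(z,p)=L(p,w)=1$, and $\mu$ is a probability measure. The \emph{representative map} $T:\Omega\setminus Z\to\C^n$ has components
\begin{equation}\label{defT}
T_j(z)=\overline X_jL(z,\cdot)=t_j(z)-t_j(p),\qquad\text{where}\quad t_j(z)=\frac{\overline X_jK(z,\cdot)}{K_p(z)}.
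\end{equation}
We have $T(p)=0$ and $X_iT_j=g(X_i,\overline X_j)=\delta_{ij}$.

A function that is holomorphic in $(z,\bar w)$ on $\Omega\times\Omega$ is determined by its values on the diagonal. After clearing denominators, Lemma \ref{MA} therefore gives $\det(\p_{z_i}\p_{\bar w_j}\log K)=cK(z,w)$ wherever $K(z,w)\ne0$. Taking $w=p$, we get $|\det T'|^2=c^2|K_p|^2/\det(g_{i\bar j}(p))$, that is,
\begin{equation}\label{jacobian}
|\det T'|^2\,dV=c\,d\mu .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The Bergman metric of the ball is Einstein, and this property is biholomorphically invariant. Conversely, let $g$ be Einstein. Theorems \ref{decay} and \ref{gap} give $B\equiv0$. We finish by the method of Lu \cite{Lu} (see also Dong-Wong \cite{DW}), which is very short in this setting.

By \eqref{bochner}, $g$ has the same constant holomorphic sectional curvature as the Bergman metric of $\mathbb B$, so the two are locally holomorphically isometric \cite{Bo}. Thus $g$ has the potential $-a\log(1-|y|^2/a)$ in some holomorphic coordinates $y$ centered at $p$. Another potential is $\log L(z,z)$. Neither has purely holomorphic or antiholomorphic terms in its Taylor series at $p$, so they coincide. Polarizing and taking $X_j=\p/\p y_j$, we find that $T=y$ near $p$. Hence
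\begin{equation}\label{lu}
\frac{|K_p(z)|^2}{K(z,z)K(p,p)}=\Big(1-\frac{|T(z)|^2}{a}\Big)^{a}
\end{equation}
near $p$, and by real analyticity on the connected set $\Omega\setminus Z$.

The left side is positive there and $T(p)=0$, so $|T|^2<a$ on $\Omega\setminus Z$. By Riemann's extension theorem and the maximum principle, $T$ extends to a holomorphic map $\Omega\to\mathbb B$. Now \eqref{lu} holds on all of $\Omega$, so $Z=\emptyset$, and $T$ is locally biholomorphic by \eqref{jacobian}. By Proposition \ref{expansion}, $K_p$ is bounded and $K(z,z)\to\infty$ at $\p\Omega$. So \eqref{lu} shows that $T$ is proper. It is therefore a covering of $\mathbb B$, and hence a biholomorphism.
\end{proof}

\section{Proof of Theorem \ref{decay}}

In \S3.1 we bound $|B(p)|^2$ by the excess of a fourth moment over its value for the ball. In \S3.2 we describe $T$ when $p$ is near the boundary. In \S3.3 we show that the excess is small.

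\subsection{Proof of Theorem \ref{decay}: Part I}

Let $A^2(\Omega)$ be the Bergman space, and put
$$H=\{F/K_p:F\in A^2(\Omega)\}\subset L^2(\mu).$$
For $w$ near $p$, the reproducing property of $K$ reads
\begin{equation}\label{reproduce}
\langle f,L(\cdot,w)\rangle=f(w),\qquad f\in H.
\end{equation}
For a vector or a matrix of functions, $|\cdot|^2$ denotes the sum of the squared moduli of the entries, and $\|\cdot\|^2=\int|\cdot|^2d\mu$.

The means of $|y|^2$ and $|y|^4$ over $\mathbb B$ are $n$ and $na^2/(n+2)$. We compare them with the moments of $T$. Since $K_p$ may have zeros, $T_iT_j$ need not lie in $H$, and so we allow a substitute for it.

\begin{lemma}\label{moment}
We have $\|T\|^2=n$. If $Q_{ij}\in H$ and $Q_{ij}=T_iT_j+O(|z-p|^3)$ at $p$ for $1\le i,j\le n$, then
$$|B(p)|^2\le C\Big(\|Q\|^2-\frac{na^2}{n+2}\Big),$$
where $C>0$ depends only on $n$.
\end{lemma}

\begin{proof}
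Use $\zeta=T(z)$ and $\xi=T(w)$ as coordinates near $p$, so that $X_j=\p/\p\zeta_j$ at $p$. Put $S_{ij}=\p_{\bar\xi_i}\p_{\bar\xi_j}L|_{w=p}$. The functions $T_j$ and $S_{ij}$ lie in $H$, and differentiating \eqref{reproduce} gives
$$\langle f,T_j\rangle=\p_{\zeta_j}f(p),\qquad \langle f,S_{ij}\rangle=\p_{\zeta_i}\p_{\zeta_j}f(p).$$
Hence $\|T_j\|^2=1$ and $\langle Q_{kl},S_{ij}\rangle=G_{ijkl}$, where $G_{ijkl}=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$.

By \eqref{defT} and Hermitian symmetry, $L$ equals $1+\sum\zeta_j\bar\xi_j$ plus terms of degree at least two in each of $\zeta$ and $\bar\xi$. As $\log L(z,z)$ is a potential of $g$, the coordinates are normal at $p$, and \eqref{bochner} becomes
$$B_{ij\bar k\bar l}=(\log L)_{ij\bar k\bar l}-\frac1aG_{ijkl}=\langle S_{kl},S_{ij}\rangle-\lambda G_{ijkl},\qquad\lambda=\frac{n+2}{a}.$$
Thus $B_{ij\bar k\bar l}=\langle E_{kl},S_{ij}\rangle$ with $E=S-\lambda Q$. Set $(k,l)=(i,j)$ in these two formulas and sum. Since $B$ is trace-free, we get $\|S\|^2=n(n+2)$ and $E\perp S$. By the Cauchy-Schwarz inequality and Pythagoras' theorem,
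$$|B(p)|^2\le\|S\|^2\|E\|^2=n(n+2)\big(\lambda^2\|Q\|^2-n(n+2)\big).$$
This is the assertion, because $n(n+2)/\lambda^2=na^2/(n+2)$.
\end{proof}

\subsection{Proof of Theorem \ref{decay}: Part II}

Let $p$ be close to $\p\Omega$ and put $\delta=r(p,p)$. Then $\delta$ is comparable to $d(p)$, and
$$d\mu=\delta^a|K_p|^2dV.$$
All constants below are independent of $p$. Subscripts $i$ and $\bar j$ on $r$ denote derivatives in $z_i$ and $\bar w_j$, and Greek indices run from $1$ to $n-1$.

Choose a Levi-orthonormal basis of $\ker\p r$ at $p$ and a transversal vector that is Levi-orthogonal to it. This gives affine coordinates $z=(z',z_n)$ centered at $p$ in which
$$r_\alpha=0,\quad r_n=1,\quad r_{\alpha\bar\beta}=-\delta_{\alpha\beta},\quad r_{\alpha\bar n}=0\qquad\text{at }(p,p).$$
By strong pseudoconvexity, the linear part of this change and its inverse are uniformly bounded. We use the new coordinates only to express derivatives and distances, and leave $K$ and $dV$ unchanged.

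The matrix $g_{i\bar j}=a(r_ir_{\bar j}/r^2-r_{i\bar j}/r)$ is diagonal at $p$. So we may take $X_j=\kappa_j\,\p/\p z_j$, where
\begin{equation}\label{frame}
\kappa_\alpha=\sqrt{\delta/a},\qquad \kappa_n=\frac{\delta}{\sqrt a}\,\big(1+O(\delta)\big).
\end{equation}
Near $p$ we have $t_j=-a\kappa_jr_{\bar j}(z,p)/r(z,p)$. Hence \eqref{defT} reads
\begin{equation}\label{tau}
T=\tau+t,\qquad \tau=(0,\dots,0,\sqrt b),\qquad b=(a\kappa_n/\delta)^2=a+O(\delta).
\end{equation}

\begin{lemma}\label{local}
There are $\eta,C_0>0$ such that, for all sufficiently small $\delta$, the map $T$ is holomorphic and injective on $U=\{z\in\Omega:|z|<\eta\}$, and $|T|^2\le a+C_0\sqrt\delta$ on $U$.
\end{lemma}

\begin{proof}
For small $\eta$ and $\delta$, the function $K_p=r(\cdot,p)^{-a}$ has no zeros in $U$. As $\p\Omega$ is smooth, any two points $z,\tilde z\in\Omega$ are joined in $\Omega$ by a path of length at most $C|z-\tilde z|$. Integrating along such paths, we may use Taylor's formula with its usual remainder.

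The value of $T$ at $z$ determines the ratios $r_{\bar j}/r$ at $(z,p)$. It therefore determines
$$\Phi(z)=\frac{(-r_{\bar1},\dots,-r_{\overline{n-1}},\,r)}{r_{\bar n}}(z,p).$$
Our normalization gives $\Phi'(z)=\mathrm{Id}+O(\delta+|z|)$. So for small $\eta$ and $\delta$ we have $|\Phi(z)-\Phi(\tilde z)|\ge\frac12|z-\tilde z|$ on $U$, and $T$ is injective there.

Put $\sigma=r(z,p)=\delta+z_n+O(|z|^2)$. Proposition \ref{expansion} gives $\delta+|z|^2\le C|\sigma|$, and hence also $|z_n|\le C|\sigma|$. Since $r_{\bar\alpha}(z,p)=-z_\alpha+O(|z|^2)$ and $r_{\bar n}(z,p)=1+O(|z|)$,
\begin{align*}
\frac{|T|^2}{a}&=\frac{\delta\sum_\alpha|r_{\bar\alpha}|^2}{|\sigma|^2}+\frac ba\Big|1-\frac{\delta r_{\bar n}}{\sigma}\Big|^2\\
&=1-\frac{\delta\,(2\re\sigma-\delta-|z'|^2)}{|\sigma|^2}+O(\sqrt\delta).
\end{align*}
On the other hand, $r(z,z)-2\re\sigma+\delta=\sum r_{i\bar j}(p,p)z_i\bar z_j+O(|z|^3)$. Therefore
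$$2\re\sigma-\delta-|z'|^2=r(z,z)+O(|z_n|^2+|z|^3)\ge-C|\sigma|^{3/2}.$$
As $\delta|\sigma|^{-1/2}\le C\sqrt\delta$, the bound on $|T|^2$ follows.
\end{proof}

Fix this $\eta$. In the product $T_iT_j=(\tau_i+t_i)(\tau_j+t_j)$, only the term $t_it_j$ can fail to lie in $H$. We discard that term outside $U$, and set
$$M_{ij}=\tau_i\tau_j+\tau_it_j+t_i\tau_j+\mathbf 1_U\,t_it_j .$$

\begin{lemma}\label{correct}
There are $Q_{ij}$ as in Lemma \ref{moment} with $\|Q\|^2\le\|M\|^2+C\delta^{a+2}$.
\end{lemma}

\begin{proof}
Let $m=2a+4$. Since $|\psi(z,p)|\ge C^{-1}|z|^2$, Proposition \ref{expansion} gives
\begin{equation}\label{crude}
|K_p|\le C|z|^{-m},\qquad |K_pt_j|\le C\kappa_j|z|^{-m}\qquad\text{on }\Omega.
\end{equation}
On $U$ we also have $|K_pt_it_j|\le C\kappa_i\kappa_j|r(z,p)|^{-a-2}\le C\kappa_i\kappa_j|z|^{-m}$. For fixed $p$, all three functions are bounded. By \eqref{frame} and \eqref{tau}, $\kappa_j(\tau_j+\kappa_j)\le C\delta$ for every $j$. Hence
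\begin{equation}\label{boundM}
\kappa_i\kappa_j|K_pM_{ij}|\le C\delta^2|z|^{-m}\qquad\text{on }\Omega.
\end{equation}

Take $\chi\in C_0^\infty(\{|z|<\eta\})$ equal to $1$ for $|z|\le\eta/2$. Proposition \ref{hormander}, with $u=2m\log|z|$, provides $v_{ij}$ such that
$$\db v_{ij}=K_pt_it_j\,\db\chi,\qquad \int_\Omega|v_{ij}|^2|z|^{-2m}dV\le C\kappa_i^2\kappa_j^2.$$
Near $p$ the function $v_{ij}$ is holomorphic, and the weight forces it to vanish at $p$ to order greater than $m-n\ge3$. So the functions
$$Q_{ij}=\tau_i\tau_j+\tau_it_j+t_i\tau_j+\chi t_it_j-v_{ij}/K_p$$
satisfy the hypotheses of Lemma \ref{moment}.

The error $e_{ij}=K_p(Q_{ij}-M_{ij})=(\chi-\mathbf 1_U)K_pt_it_j-v_{ij}$ obeys the same weighted estimate as $v_{ij}$. Since $\Omega$ is bounded, it follows that $\int|e_{ij}|^2dV\le C\delta^2$ and $\int|e_{ij}||z|^{-m}dV\le C\kappa_i\kappa_j$. With \eqref{boundM}, this gives
$$\|Q\|^2-\|M\|^2\le\delta^a\sum_{i,j}\int_\Omega\big(|e_{ij}|^2+2|e_{ij}||K_pM_{ij}|\big)dV\le C\delta^{a+2},$$
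as required.
\end{proof}

\subsection{Proof of Theorem \ref{decay}: Part III}

Put $\varepsilon=C_0\sqrt\delta$ and
$$P(x)=(x-a)(x-a-\varepsilon),\qquad I=|M|^2-(2a+\varepsilon)|T|^2+a(a+\varepsilon).$$
Since $\mu(\Omega)=1$ and $\|T\|^2$ equals the mean of $|y|^2$ over $\mathbb B$,
\begin{equation}\label{excess}
\|M\|^2-\frac{na^2}{n+2}=\int_\Omega I\,d\mu-\frac1c\int_{\mathbb B}P(|y|^2)\,dV(y).
\end{equation}

On $U$ we have $I=P(|T|^2)$. By Lemma \ref{local}, $T$ maps $U$ injectively into $\{|y|^2\le a+\varepsilon\}$. Thus $P(|y|^2)\le0$ on $T(U)\setminus\mathbb B$, whereas $P(|y|^2)\ge0$ on $\mathbb B$. By \eqref{jacobian},
\begin{equation}\label{bathtub}
\int_UI\,d\mu=\frac1c\int_{T(U)}P(|y|^2)\,dV(y)\le\frac1c\int_{\mathbb B}P(|y|^2)\,dV(y).
\end{equation}

Outside $U$, \eqref{tau} gives
$$|M|^2=2b\sum_\alpha|t_\alpha|^2+b\,|\sqrt b+2t_n|^2=2b|T|^2-b^2+2b|t_n|^2.$$
In terms of $s=|T|^2-a=(b-a)+2\sqrt b\,\re t_n+|t|^2$, this says that
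$$I=(2b-2a-\varepsilon)s-(b-a)^2+2b|t_n|^2 .$$
Here $|z|\ge\eta$, so \eqref{crude} gives $K_p=O(1)$, $K_pt_\alpha=O(\sqrt\delta)$ and $K_pt_n=O(\delta)$. Hence $|K_p|^2s=O(\delta)$ and $|K_p|^2I=O(\delta^{3/2})$. It follows that
$$\int_{\Omega\setminus U}I\,d\mu\le C\delta^{a+3/2}.$$

Together with \eqref{excess} and \eqref{bathtub}, this shows that $\|M\|^2-\frac{na^2}{n+2}\le C\delta^{a+3/2}$. Lemmas \ref{moment} and \ref{correct} now give $|B(p)|^2\le C\delta^{a+3/2}=C\delta^{n+5/2}$. Theorem \ref{decay} is proved. \qed

\section{Proof of Theorem \ref{gap}}

In the standard coordinates of $\C^n$, define a matrix $\Pi$ of $(1,0)$-forms on $\Omega$ by
$$\Pi^k_i=\sum_j\Big(\Gamma^k_{ij}-\frac1a\big(\delta^k_i\varphi_j+\delta^k_j\varphi_i\big)\Big)dz_j .$$
It transforms as a tensor under affine changes of coordinates.

\begin{lemma}\label{bounded}
The norms of $\p\varphi$ and $\Pi$ in the Bergman metric are bounded on $\Omega$.
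\end{lemma}

\begin{proof}
Let $p$ be near $\p\Omega$, and use the coordinates of \S3.2. We must bound $\kappa_j\varphi_j$ and $\kappa_i\kappa_j\kappa_l\varphi_{ij\bar l}$ at $p$. Since $\varphi=-a\log r$, each is a sum of products of factors of the following kind: a derivative of $r$ of order one, two or three, multiplied by the corresponding $\kappa$'s and divided by $\delta$. The factors of order one are bounded because $r_\alpha=0$ and $\kappa_n=O(\delta)$. The others are bounded because $\kappa_i\kappa_j=O(\delta)$.
\end{proof}

Put $\Theta=\db\Pi$. By \eqref{bochner}, $\Theta^k_i=\sum B^k_{ij\bar l}\,d\bar z_l\wedge dz_j$. If two $(1,1)$-forms $f,f'$ have trace-free coefficient matrices $(f_{j\bar l})$, $(f'_{j\bar l})$ in a unitary coframe, then
$$n(n-1)\,f\wedge f'\wedge\omega^{n-2}=\sum_{j,l}f_{j\bar l}f'_{l\bar j}\;\omega^n.$$
Apply this to $\Theta^k_i$ and $\Theta^i_k$, and sum over $i$ and $k$. The symmetries of $B$ give
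$$n(n-1)\tr(\Theta\wedge\Theta)\wedge\omega^{n-2}=|B|^2\omega^n .$$
Now set
$$\gamma=\begin{cases}\tr(\Pi\wedge\Theta),&n=2,\\[2pt]
-\sqrt{-1}\,\p\varphi\wedge\tr(\Theta\wedge\Theta)\wedge\omega^{n-3},&n\ge3.\end{cases}$$
This form has type $(n,n-1)$, so $d\gamma=\db\gamma$. Since $\db\Theta=0$, we obtain
$$|B|^2\omega^n=n(n-1)\,d\gamma .$$
By Lemma \ref{bounded}, $|\gamma|\le C|B|$ if $n=2$, and $|\gamma|\le C|B|^2$ if $n\ge3$. In both cases the hypothesis gives $|\gamma|=o(d^{\,n})$.

Let $\theta\ge0$ be a smooth function on $\mathbb R$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then $\theta(\varphi-R)$ has compact support in $\Omega$. Its differential is supported in the shell $\Sigma_R=\{R\le\varphi\le R+1\}$, and is bounded independently of $R$ by Lemma \ref{bounded}. On $\Sigma_R$ the distance $d$ is comparable to $\delta_R=e^{-R/a}$, so the shell has Euclidean volume $O(\delta_R)$. By Lemma \ref{MA}, $\int_{\Sigma_R}\omega^n=O(\delta_R^{-n})$. Stokes' theorem gives
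$$\int_\Omega\theta(\varphi-R)\,|B|^2\omega^n\le C\int_{\Sigma_R}|\gamma|\,\omega^n=o(\delta_R^{\,n})\,O(\delta_R^{-n})=o(1).$$
Letting $R\to\infty$, we conclude that $B\equiv0$. \qed

\end{document}
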